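\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathfrak D}
\newcommand{\B}{\mathfrak B}
\newcommand{\Reg}{\mathfrak R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}{\Large\bf Regular representations of vertex operator algebras twisted by arbitrary automorphisms}\end{center}
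\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study twisted regular representations for automorphisms that need not commute, have finite order, or be semisimple. Let $g_1,g_2$ be any automorphisms of a vertex operator algebra $V$. For every weak $(g_1g_2)^{-1}$-twisted module $W$ and every $z\ne0$, we obtain a weak $g_1\otimes g_2$-twisted $V\otimes V$-module in $W^*$ which represents the $P(z)$-intertwining maps. This extends a theorem of Li and Sun. For $W=V$ we describe the whole module, and not only its socle, by matrix coefficients. When $V$ is $\N$-graded and $C_2$-cofinite, we prove that the regular representations of finitely generated modules have finite length and satisfy a factorization theorem. It follows that, for the full automorphism group of such a $V$, tensor products of twisted modules exist, products and iterates of twisted intertwining operators converge, and associativity holds.
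\end{abstract}

\section{Introduction}

Regular representations of vertex operator algebras were introduced by Li in \cite{L}. For a module $W$ and a nonzero complex number $z$, he found in the full dual $W^*$ a weak $V\otimes V$-module which receives every $P(z)$-intertwining map, in the sense of Huang and Lepowsky \cite{HL}, with values in $W^*$. Li and Sun \cite{LS} carried this over to twisted modules. Given commuting automorphisms $\sigma_1,\sigma_2$ of finite order, they constructed a module $\D^{(z)}_{\sigma_1,\sigma_2}(W)$, proved that it represents twisted intertwining maps and operators, and computed its socle. Their formulas are written on common eigenvectors of $\sigma_1$ and $\sigma_2$, so both hypotheses enter from the first definition on. The same hypotheses are made in the subsequent work \cite{Z}.

In the untwisted case much more is now known. For $C_2$-cofinite $V$, Gui and Zhang \cite{GZ} constructed dual fusion products in all genera and proved a sewing-factorization theorem and a coend formula. Gao and Yang \cite{GY} obtained representability and a coend formula without $C_2$-cofiniteness.

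For general automorphisms, twisted modules were defined by Huang \cite{H2} and Bakalov \cite{Ba}. Twisted intertwining operators were defined analytically by Huang \cite{H3} and by Du and Huang \cite{DH}, who constructed tensor products under additional assumptions. Later work has treated two kinds of groups. For abelian groups, Huang \cite{H4} constructed tensor products of cofinite modules, and Tan \cite{T2} derived a Jacobi identity and differential equations. For finite groups, Du \cite{Du} found Jacobi-type identities by means of branched covers, and Xu \cite{X} constructed the $G$-crossed braided fusion category of a strongly rational $V$. Finite groups can also be approached through the fixed-point subalgebra (see \cite{M,R}). These results do not cover infinite nonabelian groups, although such groups already act on lattice, affine and triplet vertex operator algebras.

In this paper, we remove all hypotheses on the automorphisms. For any vertex operator algebra $V$ and any $g_1,g_2\in\Aut V$, we construct $\D^{(z)}_{g_1,g_2}(W)$, as well as its analogue for any number of points (Theorem \ref{main}). We show that it represents $P(z)$-intertwining maps and twisted intertwining operators, and that these are characterized by a Jacobi identity (Theorems \ref{maps} and \ref{ops}). We also show that the regular representation attached to $V$ and $g$ is the coend of the $g$-twisted modules (Theorem \ref{pw}). We then assume that $V$ is $\N$-graded and $C_2$-cofinite, but not necessarily rational, simple or self-dual. In this case we prove a finiteness theorem (Theorem \ref{finite}) and a factorization theorem (Theorem \ref{sew}). They yield tensor products, convergence and associativity for arbitrary automorphisms (Corollaries \ref{tensor} and \ref{assoc}). We do not address the coherence axioms or rigidity, which \cite{X} proves for finite groups and strongly rational $V$.

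The starting point is to replace the elements $x^{j_2/T}(x-z)^{j_1/T}v$ underlying \cite{LS} by the solutions of a Riemann--Hilbert problem. These form a vertex algebra, over which twisted modules become untwisted. For finite groups, equivariant sections were used in this way by Frenkel and Szczesny \cite{FS}; twisting by a connection is also studied in \cite{I}. Our spanning lemma is a variant of those in \cite{Bu,T1}. The factorization theorem follows the strategy of differential equations in \cite{H1,GZ}. The new difficulty is that, for infinite monodromy, the coefficients of the equation are not Puiseux series in the sewing parameter. We treat them in a normed ring of exponential series, after gluing Riemann--Hilbert problems by Cauchy projections, a device familiar from isomonodromy theory (cf.\ \cite{GL}).

Section 2 sets up twisted modules and the algebra of sections. Section 3 contains the construction. Section 4 deals with intertwining operators and matrix coefficients, Section 5 with finiteness, and Section 6 with factorization. Throughout, $\N$ denotes the set of nonnegative integers.

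\section{Preliminaries}

In this section, we define twisted modules at a point of $\mathbb P^1$ and relate them to untwisted modules for a larger vertex algebra.

Put $t_p=x-p$ for $p\in\C$ and $t_\infty=x^{-1}$. Set
$$K_p=\C((t_p)),\qquad \K_p=\sum_{\lambda\in\C}t_p^\lambda K_p[\log t_p].$$
The substitution $\log t_p\mapsto\log t_p+2\pi i$ defines an automorphism $\mu$ of $\K_p$ with fixed ring $K_p$.

\begin{de}\label{module}
Let $g$ be a locally finite automorphism of a vertex algebra $V$. A {\em weak $g$-twisted $V$-module at $p$} is a vector space $W$ with a linear map
$$Y(\cdot,x):V\to\Hom(W,W((t_p)))\otimes_{K_p}\K_p$$
such that $Y({\bf 1},x)=1$, $\mu Y(gv,x)=Y(v,x)$, and for $u,v\in V$ and all large $k$,
\begin{align}
(x-y)^kY(u,x)Y(v,y)&=(x-y)^kY(v,y)Y(u,x),\label{loc}\\
\big((x-y)^kY(u,x)Y(v,y)\big)\big|_{x=y+x_0}&=x_0^kY(Y(u,x_0)v,y).\label{ass}
\end{align}
\end{de}

The substitution in (\ref{ass}) is made by Taylor's formula, which (\ref{loc}) permits. For $p=0$ this is the definition of \cite{Ba}, with $g$ replaced by its inverse, and we omit the words ``at $p$''. Other finite $p$ differ from this by a translation. For $g$ of finite order, (\ref{loc}) and (\ref{ass}) are the standard reformulation of the twisted Jacobi identity, and of the opposite one if $p=\infty$. Thus modules at $\infty$ are the right modules of \cite{LS}.

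Let $S\subset\mathbb P^1$ be a finite set containing $\infty$ and at least one other point. Let $U=\mathbb P^1\setminus S$, let $R$ be the ring of rational functions regular on $U$, and write $\iota_p:R\to K_p$ for Laurent expansion. Let $\widetilde U$ be the universal cover of $U$, with deck group $\Gamma$. A {\em branch} at $p\in S$ is a component $\widetilde D_p$ of the preimage of a small punctured disc at $p$, together with a choice of $\log t_p$ on it. It determines the element $\gamma_p\in\Gamma$ which preserves $\widetilde D_p$ and increases $\log t_p$ by $2\pi i$.

A {\em twisting} of $V$ on $S$ consists of a branch at each point and a homomorphism $\rho:\Gamma\to\Aut V$ under which $\Gamma$ acts locally finitely. The last condition is automatic for a vertex operator algebra. We put $g_p=\rho(\gamma_p)$.

We use the following form of the Riemann--Hilbert correspondence. It holds because Deligne's extension \cite{De} of a flat bundle is a vector bundle on $\mathbb P^1$, and is therefore trivial off any one point.

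\begin{thm}\label{rh}
Let $E\subset V$ be a finite-dimensional $\Gamma$-submodule, write $g_p|_E=e^{2\pi iN_p}$, and let $p_0\in S$. There is a holomorphic map $\Phi:\widetilde U\to GL(E)$ with $\Phi(\gamma x)=\rho(\gamma)\Phi(x)$ such that $t_p^{-N_p}\Phi|_{\widetilde D_p}$ is meromorphic at each $p\in S$, and is holomorphic and invertible at $p_0$.
\end{thm}

A {\em section} with values in $E$ is a holomorphic map $a:\widetilde U\to E$ such that $a(\gamma x)=\rho(\gamma)a(x)$ and each $t_p^{-N_p}a|_{\widetilde D_p}$ is meromorphic at $p$. The sections form the free $R$-module $A(E)=\Phi(E\otimes R)$. The union $A$ of all $A(E)$ is closed under $d/dx$ and under the pointwise products $a_nb$. Hence it is a vertex subalgebra of the tensor product of $V$ with the commutative vertex algebra of holomorphic functions on $\widetilde U$. Its operations are
\begin{equation}\label{YA}
Y_A(a,x_0)b=\sum_n a_{(n)}b\,x_0^{-n-1},\qquad a_{(n)}b=\sum_{l\ge0}\frac1{l!}\Big(\frac{d^la}{dx^l}\Big)_{n+l}b .
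\end{equation}

\begin{lem}\label{dict}
For $p\in S$, weak $g_p$-twisted $V$-modules at $p$ are the same as untwisted $A$-modules at $p$ satisfying $Y(fa,x)=\iota_p(f)Y(a,x)$ for $f\in R$, $a\in A$.
\end{lem}

\begin{proof}
The expansion of $\Phi$ on $\widetilde D_p$ is an invertible matrix over $\K_p$. So expansion gives an isomorphism $A\otimes_R\K_p\cong V\otimes\K_p$, which carries $1\otimes\mu$ to $g_p^{-1}\otimes\mu$. By $\K_p$-linear extension, linear maps on $V$ correspond to $R$-linear maps on $A$. The condition $\mu Y(g_pv,x)=Y(v,x)$ says precisely that every $Y(a,x)$ is fixed by $\mu$, that is, lies in $\Hom(W,W((t_p)))$. Replacing $u,v$ by $fu,hv$ with $f,h\in\K_p$ multiplies both sides of (\ref{loc}) by $f(x)h(y)$. By (\ref{YA}), it multiplies both sides of (\ref{ass}) by $f(y+x_0)h(y)$. Hence these identities hold for $V$ if and only if they hold for $A$.
\end{proof}

For a module at $p$ we write $Y_p$ for its vertex operator and put $\Theta_p(a)=\Res_pY_p(a,x)\,dx$. The usual commutator formula for $A$-modules gives $[\Theta_p(a),Y_p(b,y)]=Y_p(a_{(0)}b,y)$, also for $p=\infty$.

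Now suppose that $V$ is a vertex operator algebra. Put $\tau(x)=e^{xL(1)}(-x^{-2})^{L(0)}$ and $Y^o(v,x)=Y(\tau(x)v,x^{-1})$. The conjugation formulas of \cite{FHL} give
$$\tau(y)Y(u,x_0)v=Y\big(\tau(y+x_0)u,(y+x_0)^{-1}-y^{-1}\big)\tau(y)v .$$
Hence $Y\mapsto Y^o$ identifies weak $g$-twisted modules with weak $g$-twisted modules at $\infty$. In this way a module at any point carries an operator $L(0)$. The module is {\em generalized} if it is the sum of the generalized eigenspaces $W_{[h]}$ of $L(0)$. In that case we put $W'=\bigoplus_hW_{[h]}^*$.

Write $g=e^{2\pi iN}$, where the eigenvalues of $N$ have real parts in $[0,1)$. For a module at $0$ put $v(n)=\Res_0x^nY(x^Nv,x)\,dx$. The commutator formula for the section $x\omega$ gives
\begin{equation}\label{L0}
[L(0),v(n)]=\big((L(0)-N-n-1)v\big)(n).
\end{equation}
On a generalized module it also gives
\begin{equation}\label{scale}
e^{sL(0)}Y(v,x)e^{-sL(0)}=Y(e^{sL(0)}v,e^sx).
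\end{equation}

\section{The twisted module $\D_J(W)$}

This section contains the construction. Here $V$ is any vertex algebra with a twisting on $S$.

For $I\subset S$, an {\em $I$-module} is a vector space with mutually commuting structures $Y_p$, $p\in I$, of weak $g_p$-twisted module at $p$. We put $\Theta_I=\sum_{p\in I}\Theta_p$. If $\infty\notin I$, translating the points to $0$ and multiplying the vertex operators turns an $I$-module into a weak $\bigotimes_pg_p$-twisted $V^{\otimes I}$-module, and conversely. Fix a partition $S=I\sqcup J$ with $I\neq\emptyset$, and an $I$-module $W$.

\begin{de}
Let $\D_J(W)$ be the space of $\alpha\in W^*$ with the following property. For $a\in A$ and $w\in W$ there is $F_\alpha(a,w)\in R$ such that
$$\langle\alpha,Y_p(a,x)w\rangle=\iota_pF_\alpha(a,w)\qquad\text{for all }p\in I,$$
and the orders of its poles on $J$ have a bound independent of $w$. For $q\in J$ define
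$$\langle Y_q(a,x)\alpha,w\rangle=\iota_qF_\alpha(a,w).$$
When $J=\emptyset$, we write $\B(W)$ for this space and call its elements {\em blocks}.
\end{de}

The residue theorem and its converse (Serre duality on $\mathbb P^1$) give:

\begin{lem}\label{res}
A functional $\alpha$ lies in $\D_J(W)$ if and only if for each $a\in A$ there is $k$ such that $\alpha\circ\Theta_I(fa)=0$ whenever $f\in R$ and $f\,dx$ vanishes to order at least $k$ on $J$. In particular, blocks are the functionals with $\alpha\circ\Theta_S(a)=0$ for all $a\in A$.
\end{lem}

For $G(x,y)\in R\otimes R$, let $\iota_{p,p'}G$ be its expansion at $x=p$, $y=p'$.

\begin{lem}\label{two}
Let $\alpha\in\D_J(W)$ and $a,b\in A$. Choose $k$ so that (\ref{loc}) and (\ref{ass}) hold for $a,b$ at all points of $I$. For each $w\in W$ there is $G\in R\otimes R$ such that
\begin{equation}\label{G}
(x-y)^k\langle\alpha,Y_p(a,x)Y_{p'}(b,y)w\rangle=\iota_{p,p'}G\qquad\text{for all }p,p'\in I.
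\end{equation}
In each variable, the orders of the poles of $G$ on $J$ have a bound independent of $w$.
\end{lem}

\begin{proof}
Consider $(x-y)^kF_\alpha(a,Y_{p'}(b,y)w)(x)$, a Laurent series in $y$ with coefficients in $R$. Its expansion at $x=p$ is the left side of (\ref{G}). The poles of its coefficients on $J$ are bounded, independently of $w$. Their poles at $p\in I$ are also bounded, because the two operators in (\ref{G}) can be interchanged. So the series lies in $L\otimes K_{p'}$ for a finite-dimensional $L\subset R$.

By symmetry, the left side of (\ref{G}) also lies in $K_p\otimes L'$ for a finite-dimensional $L'\subset R$. It is therefore the expansion of an element $G\in L\otimes L'$. The first description shows that $G$ does not depend on $p$, and the second that it does not depend on $p'$.
\end{proof}

We now prove the first main result.

\begin{thm}\label{main}
The operators $Y_q$, $q\in J$, make $\D_J(W)$ a $J$-module. For every $J$-module $X$, the formula $\phi(w\otimes\xi)=\langle F(\xi),w\rangle$ defines an isomorphism
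$$\Hom(X,\D_J(W))\cong\B(W\otimes X),\qquad F\mapsto\phi .$$
\end{thm}

\begin{proof}
Keep the notation of Lemma \ref{two}, and let $p\in I$, $q\in J$. By (\ref{G}), the expansion of $G$ at $x=p$ is $(x-y)^kF_\alpha(b,Y_p(a,x)w)(y)$. Expanding at $y=q$, we get
$$(x-y)^k\langle Y_q(b,y)\alpha,Y_p(a,x)w\rangle=\iota_{p,q}G .$$
The pairing here is lower truncated in both local variables. Since $p\ne q$, the element $x-y$ is invertible in the ring of such series, and we may divide by $(x-y)^k$.

Each coefficient of the expansion of $G/(x-y)^k$ at $y=q$ is an element of $R$ whose poles on $J$ are bounded independently of $w$. Thus every coefficient $\beta$ of $Y_q(b,y)\alpha$ lies in $\D_J(W)$, and $F_\beta(a,w)$ is the corresponding coefficient of $G/(x-y)^k$. Consequently
$$(x-y)^k\langle Y_{q'}(a,x)Y_q(b,y)\alpha,w\rangle=\iota_{q',q}G\qquad(q,q'\in J).$$
The same formula holds with the two operators interchanged. For $q=q'$ this proves (\ref{loc}). For $q\neq q'$ it proves that $Y_q$ and $Y_{q'}$ commute.

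Next we have
$$G(y+x_0,y)=x_0^kF_\alpha(Y_A(a,x_0)b,w)(y),$$
because this holds after expansion at a point of $I$, by (\ref{ass}). Expanding at $q$ gives (\ref{ass}) for $Y_q$. Clearly $Y_q$ is $R$-linear and $Y_q({\bf 1},x)=1$. The first assertion now follows from Lemma \ref{dict}.

Let $\phi$ be a block and $\xi\in X$. The function $F_\phi(a,w\otimes\xi)$ has expansion $\phi(w\otimes Y_q(a,x)\xi)$ at $q\in J$, so its pole there is bounded independently of $w$. Hence $F(\xi)\in\D_J(W)$ and $Y_q(a,x)F(\xi)=F(Y_q(a,x)\xi)$. Conversely, if $F$ is a homomorphism, the functions $F_{F(\xi)}(a,w)$ show that $\phi$ is a block.
\end{proof}

Let $z\neq0$, with a chosen value of $\log z$, and let $S=\{\infty,z,0\}$. Take the three branches which meet a fixed lift of the half-plane $\im(x/z)<0$. On this half-plane put
$$\log x=\log z+\operatorname{Log}(x/z),\quad \log(x-z)=\log z+\operatorname{Log}(x/z-1),\quad\log t_\infty=-\log x,$$
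where $\operatorname{Log}$ is the principal value. Then $\Gamma$ is free on $\gamma_z,\gamma_0$, and $\gamma_\infty\gamma_z\gamma_0=1$.

Any two automorphisms $g_1,g_2$ generating a group that acts locally finitely therefore define a {\em standard twisting}, with $\rho(\gamma_z)=g_1$ and $\rho(\gamma_0)=g_2$. For a weak $(g_1g_2)^{-1}$-twisted module $W$ at $\infty$, we set
$$\D^{(z)}_{g_1,g_2}(W)=\D_{\{z,0\}}(W).$$
By Theorem \ref{main}, this is a weak $g_1\otimes g_2$-twisted $V\otimes V$-module. For real points $z_1>\dots>z_n$, the lower half-plane defines a standard twisting in the same way, with $g_\infty=(g_1\cdots g_n)^{-1}$.

\begin{rem}
Suppose that $g_1,g_2$ commute and $g_1^T=g_2^T=1$. Then $A$ is spanned over $R$ by the sections $x^{j_2/T}(x-z)^{j_1/T}v$, where $g_rv=e^{2\pi ij_r/T}v$. So our space is the one defined in \cite{LS}. We have chosen the half-plane which matches \cite{DH}. With the opposite half-plane, $Y_z$ and $Y_0$ are exactly the operators $Y^L$ and $Y^R$ of \cite{LS}.
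\end{rem}

\section{Intertwining operators, $P(z)$-intertwining maps, and matrix coefficients}

In this section, $V$ is any vertex operator algebra and $g_1,g_2$ are any automorphisms. Let $W_1$, $W_2$ and $W$ be weak modules twisted by $g_1$, $g_2$ and $(g_1g_2)^{-1}$. We place them at $z$, $0$ and $\infty$, and use the standard twisting.

\begin{de}
A linear map $F:W_1\otimes W_2\to W^*$ is a {\em $P(z)$-intertwining map} if, for all $v,w_1,w_2,w$, the series
$$\langle F(w_1\otimes w_2),Y^o(v,x)w\rangle,\quad\langle F(Y(v,x-z)w_1\otimes w_2),w\rangle,\quad\langle F(w_1\otimes Y(v,x)w_2),w\rangle$$
converge absolutely for $|x|>|z|$, $0<|x-z|<|z|$ and $0<|x|<|z|$, respectively, and agree on $\widetilde D_\infty$, $\widetilde D_z$ and $\widetilde D_0$ with a single holomorphic function $H(v,x)$ on $\widetilde U$.
\end{de}

This is the duality axiom of \cite{DH} at a fixed point $z$.

\begin{thm}\label{maps}
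For a linear map $F:W_1\otimes W_2\to W^*$, the following are equivalent.
\begin{enumerate}
\item[(1)] $F$ is a $P(z)$-intertwining map.
\item[(2)] $F$ is a homomorphism of weak $g_1\otimes g_2$-twisted modules into $\D^{(z)}_{g_1,g_2}(W)$.
\item[(3)] For all $a\in A$, $w_1\in W_1$, $w_2\in W_2$, the following Jacobi identity holds:
\begin{align*}
x_0^{-1}\delta\Big(\frac{x-z}{x_0}\Big)F(w_1\otimes w_2)\circ Y_\infty(a,x)&-x_0^{-1}\delta\Big(\frac{z-x}{-x_0}\Big)F(w_1\otimes Y_0(a,x)w_2)\\
&=z^{-1}\delta\Big(\frac{x-x_0}{z}\Big)F(Y_z(a,z+x_0)w_1\otimes w_2).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ be the trilinear form attached to $F$. The coefficients of the identity in (3) are the equations $\phi\circ\Theta_S(x^m(x-z)^na)=0$. By Lemma \ref{res} and Theorem \ref{main}, each of (2) and (3) says that $\phi$ is a block.

Assume (1). The identity $H(g_pv,\gamma_px)=H(v,x)$ holds on $\widetilde D_p$, hence everywhere. Since the $\gamma_p$ generate $\Gamma$, the function $H(a(x),x)$ is single-valued for $a\in A$. It is meromorphic at the three punctures, so it lies in $R$. Thus $\phi$ is a block.

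Conversely, let $\phi$ be a block. By Theorem \ref{rh}, we can write $v=\sum_jc_j(x)a_j(x)$, where $a_j\in A$ and the $c_j$ are the coordinates of $\Phi^{-1}v$. Then
$$H(v,x)=\sum_jc_j(x)F_\phi(a_j,w\otimes w_1\otimes w_2)$$
has the three required expansions. The function $H(t_p^{N_p}v,x)$ is single-valued on the largest punctured disc at $p$ contained in $U$. So the expansions converge on these discs.
\end{proof}

Now let the three modules be generalized. A {\em twisted intertwining operator} $\Y$ of type $\binom{W'}{W_1\,W_2}$ assigns, trilinearly, a finite sum $\langle\Y(w_1,x)w_2,w\rangle\in\sum_\lambda x^\lambda\C[\log x]$ to $w_1,w_2,w$. We require that $\frac d{dx}\Y(w_1,x)=\Y(L(-1)w_1,x)$, and that evaluation at each $z$, with each value of $\log z$, gives a $P(z)$-intertwining map. These operators form a space $\mathcal I\binom{W'}{W_1\,W_2}$.

\begin{thm}\label{ops}
Evaluation at $z$ is an isomorphism
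$$\mathcal I\binom{W'}{W_1\,W_2}\cong\Hom_{V\otimes V}\big(W_1\otimes W_2,\D^{(z)}_{g_1,g_2}(W)\big).$$
\end{thm}

\begin{proof}
The operator $Q=L_W(0)-L_{W_1}(0)-L_{W_2}(0)$ is locally finite on $W\otimes W_1\otimes W_2$. For a block $\phi$ at $z$, the equation $\phi\circ\Theta_S(x\omega)=0$ reads $\phi\circ Q=z\,\phi\circ L_{W_1}(-1)$. Hence, for a family of blocks $\phi_z$, the $L(-1)$-derivative property is equivalent to $z\partial_z\phi_z=\phi_z\circ Q$.

The unique solution of this equation with value $\phi$ at $\log z$ has value $\phi\circ e^{sQ}$ at $\log z+s$. By (\ref{scale}), this value is a $P(e^sz)$-intertwining map, with function $H(e^{-sL(0)}v,e^{-s}x)$. Now apply Theorem \ref{maps}.
\end{proof}

\begin{rem}
Lower truncation of $\Y$ is automatic when the weights of $W$ are bounded below. Unlike \cite{DH}, we do not require one bound on the power of $\log x$ for all $w$. This makes no difference when the Jordan blocks of $L(0)$ on $W$ have bounded size.

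The definition in \cite{DH} also has an axiom on products with several vertex operators. The proof of Lemma \ref{two} works for any number of variables. It shows that these products are finite sums of terms $\prod_ic_i(x_i)\prod_{i<j}(x_i-x_j)^{-k}$, where each $c_i$ is holomorphic on $\widetilde U$ with regular singularities. So their convergence and regularity are automatic.
\end{rem}

We turn to the Peter--Weyl theorem. Fix $g\in\Aut V$. Take the twistings on $\{0,\infty\}$ and $\{0,1,\infty\}$ whose sections are spanned by the $x^Nv$, with all branches given by one function $\log x$ satisfying $\log1=0$. Place $V$ at $1$, and let $M$ be a weak $g$-twisted module at $0$. Put
$$\Reg_g=\D_{\{0,\infty\}}(V)\subset V^*,\qquad M^\circ=\D_{\{\infty\}}(M)\subset M^* .$$
For $\lambda\in M^\circ$ and $m\in M$, the series $\langle\lambda,Y(v,x)m\rangle$ is a finite sum. We define the {\em matrix coefficient}
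$$c_{\lambda,m}(v)=\langle\lambda,Y(v,1)m\rangle.$$

\begin{thm}\label{pw}
The map $\lambda\otimes m\mapsto c_{\lambda,m}$ is a homomorphism $M^\circ\otimes M\to\Reg_g$. These maps induce an isomorphism
$$\int^MM^\circ\otimes M\cong\Reg_g,$$
where the coend is taken over the finitely generated weak $g$-twisted modules.
\end{thm}

\begin{proof}
Apply Lemma \ref{two} to $\lambda$, $m$, $a=x^Nu$ and $b=x^Nv$. The rational function $G(x,1)/(x-1)^k$ has expansion $c_{\lambda,Y_0(a,x)m}(v)$ at $0$ and $c_{Y_\infty(a,x)\lambda,m}(v)$ at $\infty$. By (\ref{ass}), its expansion at $1$ is $c_{\lambda,m}(Y_1(a,x)v)$. The first assertion thus follows from Theorem \ref{main}.

Let $\alpha\in\Reg_g$, and let $M$ be the submodule it generates under $Y_0$. Put $\epsilon(\beta)=\beta({\bf 1})$ for $\beta\in M$. The function $F_\beta(x^Nv,{\bf 1})$ is regular at $1$ with value $\beta(v)$. So it is a Laurent polynomial, equal to $\epsilon(Y_0(x^Nv,x)\beta)$. Its pole at $\infty$ is bounded independently of $\beta\in M$, because $Y_\infty$ commutes with $Y_0$. Hence $\epsilon\in M^\circ$ and $\alpha=c_{\epsilon,\alpha}$. This proves surjectivity.

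By taking direct sums and then a cyclic submodule, we can represent any element of the coend by a single tensor $\lambda\otimes m$, with $M$ generated by $m$. If $c_{\lambda,m}=0$, then the homomorphism $m'\mapsto c_{\lambda,m'}$ vanishes on $M$. Since $\lambda(m')=c_{\lambda,m'}({\bf 1})$, we get $\lambda=0$.
\end{proof}

\begin{rem}
The substitution $y=1+x^{-1}$, together with $a\mapsto\tau(x)a$, shows that $\Reg_g$ and $\D^{(-1)}_{g,g^{-1}}(V)$ are the same subspace of $V^*$, with actions related by this change of coordinate. The trace coefficients considered in \cite{LS} are finite sums of matrix coefficients.
\end{rem}

\section{Finiteness of $\D_J(W)$}

From now on, we assume that $V=\bigoplus_{n\ge0}V_{(n)}$ is a $C_2$-cofinite vertex operator algebra. Choose $d$ such that $V_{(n)}\subset C_2(V)$ for $n>d$, and put $E=\bigoplus_{n\le d}V_{(n)}$. A section has {\em weight} $i$ if its values lie in $V_{(i)}$. Fix a homogeneous $R$-basis $\{a_j\}$ of $A(E)$. For $p\in I$, we call the coefficient of $t_p^n$ in $Y_p(a_j,x)$ a {\em basic mode of depth $n$}.

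\begin{lem}\label{span}
Let $W$ be a finitely generated $I$-module and $m\in\N$. There is a finite-dimensional subspace $W^0\subset W$ with the following property. Let $\mathcal A$ be a commutative algebra. For each basic mode $e$ of depth $>m$, let $\tilde e$ be the sum of $e$ and a possibly infinite $\mathcal A$-linear combination of basic modes of the same weight and of depth $\le m$. Then the vectors $\tilde e_1\cdots\tilde e_nw$, with $n\ge0$ and $w\in W^0$, span $W\otimes\mathcal A$ over $\mathcal A$.
\end{lem}

\begin{proof}
Let $W_0$ be a finite-dimensional generating subspace. Filter $W$ by letting $W_{\le l}$ be spanned by the products of modes of sections, of total weight at most $l$, applied to $W_0$. A section $a$ of weight $i$ induces a series $\sigma_p(a)$ of operators of degree $i$ on $\gr W$.

If $b$ has weight $j$ and $n\ge0$, then $a_{(n)}b$ has components of weight less than $i+j$. So the coefficients of the series $\sigma_p(a)$ generate a commutative algebra $B$. Since $\gr W$ is generated over $B$ by the image $\overline W_0$ of $W_0$, we have $\sigma_p(a)\in B((t_p))$.

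By (\ref{ass}), $Y_p(a_{(n)}b,x)$ raises the filtration by at most $i+j$ for every $n$. Together with (\ref{YA}), this gives
$$\sigma_p(a_{-1}b)=\sigma_p(a)\sigma_p(b),\qquad\sigma_p(a_{-2}b)=0 .$$
For $n>d$, the values of the sections $a_{-2}b$ of weight $n$ span $V_{(n)}$ at every point. By Nakayama's lemma, these sections generate $A(V_{(n)})$ over $R$. Hence $\sigma_p$ vanishes in weights $>d$, and $B$ is generated by the symbols of the basic modes.

Each $\sigma_p(a_j)$ is a root of a monic polynomial $P$ over $R$. In positive weight it is nilpotent, and in weight zero we can take the characteristic polynomial of $(a_j)_{-1}$ on $A(V_{(0)})$. The polynomial $P$ splits over some field $\C((t_p^{1/n}))$. Modulo any prime ideal of $B$, the series $\sigma_p(a_j)$ therefore equals one of the finitely many roots of $P$ in that field. It follows that for each coefficient of $\sigma_p(a_j)$, some nonzero complex polynomial in it lies in every prime ideal, and so is nilpotent. Thus these coefficients are algebraic over $\C$.

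Only finitely many basic modes of depth $\le m$ have nonzero symbol, so they generate a finite-dimensional subalgebra $B_0$. Let $W^0$ be spanned by lifts of a homogeneous basis of $B_0\overline W_0$. The symbols of the $\tilde e$ generate $B\otimes\mathcal A$ over $B_0\otimes\mathcal A$. The lemma follows by induction on the filtration.
\end{proof}

This proof treats the points of $I$ separately. So the lemma also holds for a tensor product of modules belonging to two different twistings.

\begin{thm}\label{finite}
(1) For any $g\in\Aut V$, a generalized $g$-twisted module $M$ is finitely generated if and only if it has finite length, and if and only if all $M_{[h]}$ are finite-dimensional. In this case $\bigoplus_{\re h\le b}M_{[h]}$ is finite-dimensional for every real $b$, and $M^\circ=M'$.

(2) For any twisting and any finitely generated $I$-module $W$, the $J$-module $\D_J(W)$ has finite length. It is the sum of the joint generalized eigenspaces of the operators $L(0)$ at the points of $J$, and these are finite-dimensional.
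\end{thm}

\begin{proof}
Let $\D^k\subset\D_J(W)$ consist of those $\alpha$ for which all $F_\alpha(a_j,w)$ have poles of order at most $k$ on $J$. If $m$ is large, then for $p\in I$ and $n>m$ there is a form $f\,dx$, with $f\in R$, which vanishes to order $k$ on $J$ and whose only polar term of order $>m+1$ is $t_p^{-n-1}dt_p$ at $p$. The operators $\Theta_I(fa_j)$ can serve as the $\tilde e$ in Lemma \ref{span}, and $\D^k$ annihilates their images. Hence $\D^k$ embeds in $(W^0)^*$ and is finite-dimensional.

View each $Y_q$, $q\in J$, as a module structure at $0$. Let $\Omega_k\subset\D_J(W)$ be the common kernel of the modes $v(n)$ of all these structures, for $v\in E$ and $n\ge k$. The spaces $t_q^{N_q}E$ and $A(E)$ have the same span over $K_q$, and $\tau(x)$ preserves $E$. So each $\Omega_k$ lies in some $\D^{k'}$, and conversely. By (\ref{L0}), $\Omega_k$ is stable under each $L(0)$. As the $\Omega_k$ exhaust $\D_J(W)$, these operators are locally finite.

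Let $M\ne0$ be a finitely generated generalized $g$-twisted module. Apply Lemma \ref{span} with $m=1$, $\tilde e=e$ and $a_j=x^Nv_j$, where the $v_j$ are homogeneous generalized eigenvectors of $N$. By (\ref{L0}), a basic mode of depth $n>1$ raises the real part of the weight by more than $n-1$. So $\bigoplus_{\re h\le b}M_{[h]}$ is finite-dimensional for all $b$. In particular, $M'\subset M^\circ$.

Let $h$ be a weight of $M$ with least real part. Choose an eigenvector $m_0\in M_{[h]}$ of $L(0)$ and $\lambda\in M_{[h]}^*$ with $\lambda(m_0)\ne0$. For $v\in E$ we have $v(n)m_0=0$ if $n\ge d$, and $\lambda\circ v(n)=0$ if $n\le-2$. By Theorem \ref{pw}, $c_{\lambda,m_0}$ is a nonzero eigenvector, of eigenvalue $h$, in a subspace $\Omega_{k_0}\subset\Reg_g$, where $k_0$ does not depend on $M$. Therefore $h$ belongs to a finite set $\Sigma_g$ depending only on $g$.

Passing to cyclic submodules, we see that every nonzero generalized $g$-twisted module has a weight in $\Sigma_g$, and that the real parts of its weights are bounded below. Its length is therefore at most $\sum_{h\in\Sigma_g}\dim M_{[h]}$. This proves the equivalences in (1). Since $L(0)$ is locally finite on $M^\circ$, we also get $M^\circ=M'$.

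Finally, the lower bound on weights and (\ref{L0}) show that each joint generalized eigenspace of $\D_J(W)$ lies in some $\Omega_k$. Treating the commuting actions one at a time, we see that every nonzero subquotient has a joint weight in the finite set $\prod_{q\in J}\Sigma_{g_q}$. This proves (2).
\end{proof}

Let $\mathcal C_g$ be the category of the modules described in (1). Transposition of vertex operators exchanges $\mathcal C_g$ with the corresponding category of $g^{-1}$-twisted modules at $\infty$. Theorems \ref{main}, \ref{ops} and \ref{finite} now give:

\begin{coro}\label{tensor}
Let $g_1,g_2\in\Aut V$ and $W_i\in\mathcal C_{g_i}$. Then
$$W_1\boxtimes_zW_2=\D_{\{\infty\}}(W_1\otimes W_2)'$$
belongs to $\mathcal C_{g_1g_2}$. For $W_3\in\mathcal C_{g_1g_2}$ there is a natural isomorphism of finite-dimensional spaces
$$\Hom_V(W_1\boxtimes_zW_2,W_3)\cong\mathcal I\binom{W_3}{W_1\,W_2}.$$
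\end{coro}

\begin{coro}
For every $g\in\Aut V$, the module $\Reg_g$ has finite length and is isomorphic to $\int^{M\in\mathcal C_g}M'\otimes M$. It is the direct sum of the $M'\otimes M$, for $M$ irreducible, if and only if $\mathcal C_g$ is semisimple.
\end{coro}

\begin{proof}
The cyclic $Y_0$-submodules of $\Reg_g$ lie in $\mathcal C_g$, so the proof of Theorem \ref{pw} applies within $\mathcal C_g$. If $\mathcal C_g$ is semisimple, Schur's lemma identifies the coend with the direct sum. Conversely, the maps $m\mapsto c_{\lambda,m}$, for $\lambda\in M'$, separate the points of any $M\in\mathcal C_g$. So $M$ embeds in a finite direct sum of copies of $\Reg_g$, and is semisimple if $\Reg_g$ is semisimple under $Y_0$.
\end{proof}

\section{Factorization and associativity}

In this section, we show that blocks factor through the modules constructed above.

Consider an {\em outer} twisting on $I_1\sqcup\{0\}$ and an {\em inner} twisting on $I_2\sqcup\{\infty\}$, where $\infty\in I_1$ and $0\in I_2$. Assume that $|p|>|p'|$ for all $p\in I_1$ and $p'\in I_2$. Assume also that the outer automorphism at $0$ is $g$ and the inner one at $\infty$ is $g^{-1}$. Identifying these two branches over the annulus between $I_2$ and $I_1$, by means of $\log x$, glues the two twistings to a twisting on $I_1\sqcup I_2$.

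Let $X_i$ be a finitely generated $I_i$-module, for $i=1,2$, and put
$$X=X_1\otimes X_2,\qquad M=\D_{\{\infty\}}(X_2)'\in\mathcal C_g.$$
Each $w_2\in X_2$ defines a functional on $M'$, that is, an element $\hat w_2=\sum_h\pi_hw_2$ of $\prod_hM_{[h]}$. Since $M'\subset X_2^*$, the vectors $\pi_hw_2$ span $M_{[h]}$.

\begin{thm}\label{sew}
For $\psi\in\B(X_1\otimes M)$, the series $\sum_h\psi(w_1\otimes\pi_hw_2)$ converges absolutely. Taking its sum defines an isomorphism $\B(X_1\otimes M)\cong\B(X_1\otimes X_2)$.
\end{thm}

Before giving the proof, we normalize the coordinates and establish two lemmas. Choose $0<r_2<r_1$ with $|p|\ge r_1$ on $I_1$ and $|p|\le r_2$ on $I_2$, and rescale the two coordinates by $r_1$ and $r_2$. Rescaling by $r$ replaces $Y(v,x)$ by $Y(r^{L(0)}v,rx)$, which on $M$ is conjugation by $r^{L(0)}$. We then have $|p|\ge1$ on $I_1$ and $|p|\le1$ on $I_2$. We write $x$ and $\xi$ for the outer and inner coordinates.

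For $\re s<0$, an {\em $s$-section} is a pair $a=(a_1,a_2)$, consisting of an outer section defined over $|x|>|e^s|$ and an inner section defined over $|\xi|<|e^{-s}|$, such that
\begin{equation}\label{glue}
a_2(\xi)=e^{s(1-L(0))}a_1(e^s\xi)
\end{equation}
on the annulus $1<|\xi|<|e^{-s}|$. Put $\Theta(a)=\Theta_{I_1}(a_1)+\Theta_{I_2}(a_2)$. Let $\B_s$ be the space of functionals on $X$ annihilating all $\Theta(a)X$. For any $\psi\in(X_1\otimes M)^*$, define the series
$$\psi_s(w_1\otimes w_2)=\sum_h\psi(w_1\otimes e^{sL(0)}\pi_hw_2).$$
By Lemma \ref{res}, we have to prove that for blocks $\psi$ this converges at $s_0=\log(r_2/r_1)$, and that it gives an isomorphism onto $\B_{s_0}$.

Let $\F$ be the ring of formal series $f=\sum_he^{hs}f_h(s)$, where $f_h=\sum_jf_{h,j}s^j\in\C[s]$ and only finitely many $h$ occur in each left half-plane. The {\em order} of $f$ is the least $\re h$ that occurs. By Theorem \ref{finite}, $\psi_s$ takes values in $\F$, with orders bounded below independently of $\psi$ and of the vector.

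Fix $0<\kappa<1$ and $T>2$ such that $s_0$ lies in the simply connected domain
$$\Delta=\{s:\ |\im s|<T,\ e^{\re s}\max(1,|s|/T)<\kappa\}.$$
The norm
$$\|f\|=\sum_{h,j}|f_{h,j}|\,\kappa^{\re h}e^{T|\im h|}T^j$$
is submultiplicative. Let $\G$ be the ring of those $f\in\F$ of finite norm for which $\deg f_h-\re h$ is bounded above. Let $\G_0\subset\G$ be the subring spanned by $1$ and by those $f\in\G$ of positive order with $\deg f_h\le\re h$ for all $h$ that occur.

The elements of $\G$ converge absolutely and locally uniformly on $\Delta$, and $|f(s)|\le\|f\|$ for $f\in\G_0$. Each $f\in\G$ is the asymptotic expansion of its sum as $s\to-\infty$, so it is determined by this sum. The same applies to $\partial_sf$, which lies in the ring defined by slightly smaller $\kappa$ and $T$.

\begin{lem}\label{ode}
Let $C$ be an $n\times n$ matrix over $\G_0$. Every solution $f\in\F^n$ of $\partial_sf=Cf$ lies in $\G^n$. Every holomorphic solution on $\Delta$ is the sum of such a series.
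\end{lem}

\begin{proof}
The equation reads
$$(\partial_s+h-C_0)f_h=\sum_{\re h'>0}C_{h'}f_{h-h'}.$$
On $\C[s]^n$, the operator on the left is surjective, and the dimension of its kernel is the multiplicity of $h$ as an eigenvalue of $C_0$. So the solutions in $\F^n$ form an $n$-dimensional space. When $h$ is not an eigenvalue, the operator preserves degrees. By induction, $\deg f_h\le\re h+K$ for a constant $K$.

On polynomials of degree at most $\re h+K$, the operator $\partial_s$ has norm at most $(\re h+K)/T$. So the inverse of $\partial_s+h-C_0$ has norm at most $3/\re h$ there, once $\re h$ is large. For large $b$ and all $b'>b$ we obtain
$$\sum_{b<\re h\le b'}\|e^{hs}f_h\|\le\frac{3\|C\|}{b}\sum_{\re h\le b'}\|e^{hs}f_h\| .$$
Taking $b>6\|C\|$ shows that $\|f\|<\infty$. The sums of the formal solutions give $n$ independent holomorphic solutions.
\end{proof}

Next we construct $s$-sections of a fixed weight $i$. By Theorem \ref{rh}, the outer and inner twistings have frames for $V_{(i)}$ of the form
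$$\Phi_1=x^N\Psi_1(x),\qquad\Phi_2=\xi^N\Psi_2(\xi).$$
Here $\Psi_1$ is holomorphic and invertible on $|x|<1$, and $\Psi_2$ is so on $|\xi|>1$, including $\infty$. Write
$$a_1=x^N\varphi=\Phi_1f_1,\qquad a_2=\xi^N\varphi^\sharp=\Phi_2f_2,\qquad\varphi=\sum_n\varphi_nx^n,\qquad\varphi^\sharp=\sum_n\varphi^\sharp_n\xi^n.$$
Then (\ref{glue}) says that $\varphi^\sharp_n=Q_n\varphi_n$, where $Q_n=e^{s(N+1-i+n)}$. There is a constant $c>0$ such that $Q_n^{\pm1}$ has order at least $\pm n-c$ and norm at most $c\kappa^{\pm n}$, for all $n\in\Z$. The entries of $Q_n^{\pm1}$ lie in $\G_0$ when $\pm n$ is large.

For $m\in\N$, split $\varphi=\varphi_-+\varphi_\circ+\varphi_+$ into its parts with $n<-m$, $|n|\le m$ and $n>m$. Let $P_{>m}$ and $P_{<-m}$ be the corresponding projections of Laurent series. A {\em datum} is a triple $(u_1,u_2,\varphi_\circ)$ independent of $s$, where $u_1$ and $u_2$ are $V_{(i)}$-valued rational functions with poles in $I_1\cup\{0\}$ and $I_2\cup\{\infty\}$, respectively. We expand $u_1$ at $0$ and $u_2$ at $\infty$, and consider the system
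\begin{equation}\label{sys}
\begin{aligned}
\varphi_+&=\Psi_1P_{>m}\big(u_1-\Psi_1^{-1}(\varphi_\circ+\varphi_-)\big),\\
\varphi_-^\sharp&=\Psi_2P_{<-m}\big(u_2-\Psi_2^{-1}(\varphi^\sharp_\circ+\varphi^\sharp_+)\big).
\end{aligned}
\end{equation}

\begin{lem}\label{sections}
For all large $m$ and every datum, the Neumann series of (\ref{sys}) converges and defines a holomorphic family $a$ of $s$-sections on $\Delta$, with
\begin{equation}\label{ff}
f_1=P_{>m}u_1+\sum_{n\le m}f_{1,n}x^n,\qquad f_2=P_{<-m}u_2+\sum_{n\ge-m}f_{2,n}\xi^n.
\end{equation}
The orders of $f_{1,n}$ and $f_{2,n}$ are at least $|n|$ minus a constant. The Laurent coefficients of $f_1$ at $I_1$ and of $f_2$ at $I_2$ lie in $V_{(i)}\otimes\G$, and in $V_{(i)}\otimes\G_0$ if $\varphi_\circ=0$. Every $s_0$-section of weight $i$ is the value at $s_0$ of such a family.
\end{lem}

\begin{proof}
Choose $\theta$ with $\kappa<\theta^2<1$. Give series in $x$ the norm $\sum\|\varphi_n\|\theta^n$, and series in $\xi$ the norm $\sum\|\varphi^\sharp_n\|\theta^{-n}$. The projections and the multiplications by $\Psi_1^{\pm1}$ and $\Psi_2^{\pm1}$ are bounded independently of $m$. The maps $\varphi_+\mapsto\varphi_+^\sharp$ and $\varphi^\sharp_-\mapsto\varphi_-$ have norm at most $c(\kappa/\theta^2)^m$, and they raise orders by at least $m-c$.

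For large $m$, the linear part of (\ref{sys}) in the unknowns $(\varphi_+,\varphi_-^\sharp)$ is therefore a contraction which is defined over $\G_0$ and raises orders. The inhomogeneous terms involve $s$ only through $\varphi^\sharp_\circ$, that is, through finitely many $Q_n$. So the Neumann series converges both in norm and with respect to order. Its coefficients lie in $\G$, and in $\G_0$ if $\varphi_\circ=0$.

The system says that $P_{>m}f_1=P_{>m}u_1$ and $P_{<-m}f_2=P_{<-m}u_2$, which is (\ref{ff}). The bounds on the orders follow from those for $Q_n^{\pm1}$. The series in (\ref{ff}) can be re-expanded at the marked points, since $|p|>\theta$ on $I_1$ and $|p|<\theta^{-1}$ on $I_2$. At each $s\in\Delta$ they converge on two regions which overlap in $|e^s|/\theta<|x|<\theta$, and (\ref{glue}) holds there. So they define an $s$-section.

Conversely, take an $s_0$-section. Let $u_1,u_2$ be the sums of the principal parts of $f_1,f_2$ at the marked points, and let $\varphi_\circ$ be the middle part of $\varphi$. Then (\ref{sys}) holds at $s=s_0$. The linear part is still a contraction after evaluation at $s_0$, so this solution is unique.
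\end{proof}

\begin{proof}[Proof of Theorem \ref{sew}]
Let $\mathcal W\subset X\otimes\G$ be the $\G$-span of the vectors $\Theta(a)w$. Here $w\in X$, and $a$ runs over the families in Lemma \ref{sections}, for all weights and all large $m$. Put $\Lambda=\Theta_{I_2}(\xi\omega)$. The transpose of $\Lambda$ is $L(0)$ on $M'$, so $\partial_s\psi_s=\psi_s\circ\Lambda$. Call a linear map $\phi:X\to\F$ a {\em formal block} if its $\G$-linear extension annihilates $\mathcal W$ and $\partial_s\phi=\phi\circ\Lambda$.

\medskip\noindent{\em Step 1: Formal blocks converge, and evaluation at $s_0$ identifies them with $\B_{s_0}$.}

Fix a large $m$ valid for all weights $i\le d$. Take $\varphi_\circ=0$, let one of the forms $u_1dx$, $u_2d\xi$ be $v\,t_p^{-n-1}dt_p$, and let the other be zero. Here $p$ is a marked point, $v$ is a basis vector of $V_{(i)}$, and $n>m+1$. By (\ref{ff}), $\Theta(a)$ is a basic mode of depth $n$ plus a $\G_0$-linear combination of basic modes of depth at most $m+1$.

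Lemma \ref{span} therefore gives a finite-dimensional $X^0\subset X$ and a linear map $\nu:X\to X^0\otimes\G_0$, equal to the identity on $X^0$, such that $w-\nu(w)\in\mathcal W$ for all $w$. If $\phi$ is a formal block, then $f=\phi|_{X^0}$ satisfies
\begin{equation}\label{eq}
\partial_sf=f\circ\nu\Lambda,\qquad\phi=f\circ\nu .
\end{equation}
By Lemma \ref{ode}, $\phi$ takes values in $\G$. The lower bound on the order of $\phi(w)$ and the upper bound on its degrees are uniform in $w$. By Lemma \ref{sections}, the value of $\phi$ at $s_0$ lies in $\B_{s_0}$. By (\ref{eq}), this value determines $\phi$.

Conversely, let $\beta\in\B_{s_0}$. Let $f$ be the solution of the differential equation in (\ref{eq}) with $f(s_0)=\beta|_{X^0}$, and put $\phi=f\circ\nu$. By Lemma \ref{ode}, $\phi$ takes values in $\G$. Its value at $s_0$ is $\beta$.

Let $\mathcal W'\subset X\otimes\mathcal O(\Delta)$ be the $\mathcal O(\Delta)$-span of all $\Theta(a)w$, where $a$ is any holomorphic family of $s$-sections with bounded poles. Put $\nabla=\partial_s+\Lambda$. The commutator formula gives $[\nabla,\Theta(a)]=\Theta(\tilde a)$, where
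$$\tilde a=\big(\partial_sa_1,\ \partial_sa_2+(L(0)-1-\xi\partial_\xi)a_2\big).$$
Differentiating (\ref{glue}) shows that $\tilde a$ is again such a family. Thus $\nabla$ preserves $\mathcal W'$. So does $\nu$, because $y-\nu y\in\mathcal W'$ for every $y\in X\otimes\mathcal O(\Delta)$.

By (\ref{eq}) we have $\partial_s\phi(y)=\phi(\nabla\nu y)$. For $y\in\mathcal W'$, all derivatives of $\phi(y)$ therefore vanish at $s_0$, so $\phi(\mathcal W')=0$. It follows that $\partial_s\phi(w)=\phi(\nabla w)=\phi(\Lambda w)$ for $w\in X$. Hence $\phi$ is a formal block.

\medskip\noindent{\em Step 2: If $\psi$ is a block, then $\psi_s$ is a formal block.}

For any $\psi\in(X_1\otimes M)^*$ and any rational $u$ such that $\Phi_1u$ is an outer section, put
$$\delta(u)=\psi\circ(\Theta_{I_1}+\Theta_0)(\Phi_1u).$$
By the definition of $M$ and the residue theorem, $\Theta_{I_2}(a_2)$ acts on $\hat w_2$ as $\sum_n\varphi_n^\sharp(n)$. By (\ref{L0}), we have $e^{sL(0)}\varphi_n^\sharp(n)=\varphi_n(n)e^{sL(0)}$. Therefore, for a family $a$ as in Lemma \ref{sections},
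\begin{equation}\label{defect}
\psi_s(\Theta(a)w)=\delta(P_{>m}u_1)_s(w)+\sum_{n\le m}\delta(f_{1,n}x^n)_s(w),
\end{equation}
with $\delta$ extended $\F$-linearly. The rearrangements are valid in $\F$: by the order estimates in Lemma \ref{sections} and the lower bound on the weights of $M$, only finitely many terms have order below any given number. If $\psi$ is a block, then $\delta=0$, which proves the claim.

The map $\psi\mapsto\psi_s$ is injective, because the $\pi_hw_2$ span $M$. It remains to prove that it is onto.

\medskip\noindent{\em Step 3: Every formal block $\phi$ equals $\psi_s$ for a block $\psi$.}

Take the datum $(0,u_2,0)$, where $u_2$ vanishes to order $l>m$ at $\infty$. The first term of the Neumann series is $(\varphi_+,\varphi^\sharp_-)=(0,\Psi_2u_2)$. The remaining terms, and also $\varphi_-$, have order at least $l-c$. So $f_1$ and $f_2-u_2$ have order at least $l-c$. Since $\phi(\mathcal W)=0$, the order of
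$$\phi\big(w_1\otimes\Theta_{I_2}(\Phi_2u_2)w_2\big)$$
is at least $l$ minus a constant independent of $u_2,w_1,w_2$. By Lemma \ref{res}, every coefficient of $\phi(w_1\otimes\cdot)$ lies in $\D_{\{\infty\}}(X_2)=M'$.

The coefficient of $e^{hs}$ in $\phi(w_1\otimes\cdot)$ is thus a polynomial $\phi_h(s)\in M'[s]$, and it satisfies $(\partial_s+h)\phi_h=L(0)\phi_h$. Hence $\phi_h(0)\in M_{[h]}^*$ and $\phi_h(s)=e^{s(L(0)-h)}\phi_h(0)$. Define $\psi(w_1\otimes\cdot)$ to be $\phi_h(0)$ on $M_{[h]}$. Then $\phi=\psi_s$.

Finally, let $\Phi_1u_1$ be any homogeneous outer section, and suppose that $u_1$ has a pole of order at most $k$ at $0$, where $k\ge0$. For large $m\ge k$, take the datum $(u_1,0,\varphi_\circ)$, where $\varphi_\circ$ is the middle part of $\Psi_1u_1$. Then $\varphi^\sharp_\circ$, and hence $\varphi_-^\sharp$, has order at least $-k-c$. So $\varphi_-$ has order at least $m-k-2c$. The first equation of (\ref{sys}) gives
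$$f_1-u_1=(1-P_{>m})\Psi_1^{-1}\varphi_-,$$
which has order at least $m-k-2c$ as well. The left side of (\ref{defect}) is zero. Hence the order of $\delta(u_1)_s(w)$ is at least $m$ minus a constant independent of $m$. Letting $m\to\infty$, we get $\delta(u_1)_s=0$, and so $\delta(u_1)=0$. Thus $\psi$ is a block, and the proof is complete.
\end{proof}

As the last main result, we have:

\begin{coro}\label{assoc}
Let $V$ be an $\N$-graded $C_2$-cofinite vertex operator algebra and let $g_1,g_2,g_3$ be any automorphisms. Let $W_i\in\mathcal C_{g_i}$ for $i=1,2,3$, and $W_4\in\mathcal C_{g_1g_2g_3}$. Consider products and iterates of twisted intertwining operators,
$$\langle w_4',\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle,\qquad\langle w_4',\Y^1(\Y^2(w_1,z_1-z_2)w_2,z_2)w_3\rangle,$$
with intermediate modules in $\mathcal C_{g_2g_3}$ and $\mathcal C_{g_1g_2}$, respectively.
\begin{enumerate}
\item[(1)] For all choices of logarithms, products converge absolutely when $|z_1|>|z_2|>0$, and iterates converge absolutely when $|z_2|>|z_1-z_2|>0$.
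\item[(2)] On the region $z_1>z_2>z_1-z_2>0$, with real logarithms, every product equals an iterate and every iterate equals a product.
\item[(3)] For $z_1,z_2$ as in (2), these equalities define a natural isomorphism
$$W_1\boxtimes_{z_1}(W_2\boxtimes_{z_2}W_3)\cong(W_1\boxtimes_{z_1-z_2}W_2)\boxtimes_{z_2}W_3 .$$
\end{enumerate}
\end{coro}

\begin{proof}
By Corollary \ref{tensor}, we may take $\Y_2$ and $\Y^2$ to be the universal operators into $W_2\boxtimes_{z_2}W_3$ and $W_1\boxtimes_{z_1-z_2}W_2$. For products, apply Theorem \ref{sew} to the standard twistings on $\{\infty,z_1,0\}$ and $\{\infty,z_2,0\}$. For iterates, apply it in the coordinate $x-z_2$ to the standard twistings on $\{\infty,z_2,0\}$ and $\{\infty,z_1-z_2,0\}$, the first translated by $-z_2$. This proves (1).

For $z_1,z_2$ as in (2), the lower half-planes glue in both cases to the lower half-plane, with principal logarithms. So both glued twistings are the standard twisting on $\{\infty,z_1,z_2,0\}$. We obtain isomorphisms
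$$\mathcal I\binom{W_4}{W_1\ \ W_2\boxtimes_{z_2}W_3}\cong\B(W_4'\otimes W_1\otimes W_2\otimes W_3)\cong\mathcal I\binom{W_4}{W_1\boxtimes_{z_1-z_2}W_2\ \ W_3},$$
natural in all four modules. Corollary \ref{tensor} and Yoneda's lemma give (3).

These isomorphisms also give (2) at any one point $(z_1,z_2)$. Products and iterates are holomorphic, by homogeneity and the locally uniform convergence in $s$ proved above. Their derivatives in $z_i$ are obtained by replacing $w_i$ with $L(-1)w_i$. So an equality at one point, for all vectors, holds on the whole region.
\end{proof}

\end{document}
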